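\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amstext,amsfonts,amsmath}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\title[CDH and hereditarily Baire function spaces]{Countable Dense Homogeneity and Hereditarily Baire Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrowolski, Krupski and Marciszewski asked whether $C_p(X)$ must be hereditarily Baire if it is countable dense homogeneous and $X$ is countable. We show that: (a) the answer is negative if $\bb<\aleph_\omega$, and also if there is no inner model with a measurable cardinal; (b) a non-discrete countable $X$ with $C_p(X)$ countable dense homogeneous exists if and only if there is a non-meager $P$-filter; (c) the answer is positive when the $\omega$-th derived set of $X$ is empty. In our counterexample this derived set is a single point. The converse implication holds for every countable $X$.
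\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a non-empty Tychonoff space. A separable space is called \emph{countable dense homogeneous} (\emph{CDH}) when its autohomeomorphisms act transitively on its countable dense subsets. The Euclidean spaces, ${}^{\omega}\R$ and the Cantor set have this property. We refer to \cite{hvm} for a survey.

Countable dense homogeneity often brings some completeness with it. Hru\v s\'ak and Zamora Avil\'es \cite{hza} proved that analytic metrizable CDH spaces are \emph{hereditarily Baire}, that is, all their closed subspaces are Baire. Dobrowolski, Krupski and Marciszewski \cite[Corollary 3.4]{dkm} proved that every CDH topological vector space is Baire.

The connection is especially close for $C_p(X)$, the space of continuous real functions on $X$ with the topology of pointwise convergence. Given a filter $\F$ on $\omega$, let $N_\F$ be the space $\omega\cup\{\infty\}$ in which the points of $\omega$ are isolated and the neighborhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\in\F$. Marciszewski \cite{marc} showed that $C_p(N_\F)$ is hereditarily Baire if and only if $\F$ is a non-meager $P$-filter. Hern\'andez-Guti\'errez \cite{hg-function} showed that the same condition characterizes when $C_p(N_\F)$ is CDH; the corresponding theorem for $\F$ itself comes from \cite{hg-hrusak} and \cite{kmz}. This gave a consistent answer to Tkachuk's question, reported in \cite{dkm}, of whether $C_p(X)$ can be CDH for a non-discrete $X$. Whether non-meager $P$-filters exist in ZFC is a long-standing problem; their non-existence would require large cardinals (\cite{jmps}).

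It is observed in \cite[Section 5]{dkm} that if $\mathfrak{p}>\omega_1$, then ${}^{\omega_1}\R$ is a CDH function space that is not hereditarily Baire. The metrizable case is left open there:
\begin{quote}
If $X$ is countable and $C_p(X)$ is CDH, must $C_p(X)$ be hereditarily Baire?
\end{quote}

We answer this question in the negative (Corollary \ref{answer}). The counterexample is built from a non-meager $P$-filter that is the union of a chain of meager filters. Such a filter exists under CH, under MA, whenever $\bb<\aleph_\omega$, and whenever there is no inner model with a measurable cardinal. So the example is not obtained in ZFC alone, and there is a reason for this. We prove that every non-discrete countable $X$ with $C_p(X)$ CDH yields a non-meager $P$-filter. Hence Tkachuk's question for countable spaces is equivalent to the $P$-filter problem (Corollary \ref{tkachuk}). We do not know whether an arbitrary non-meager $P$-filter suffices for the counterexample. In the last section we show that its Cantor--Bendixson height is the least possible, and that every metrizable hereditarily Baire $C_p(X)$ is CDH.

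We end this introduction with terminology and some standard facts. A non-empty set without isolated points is \emph{crowded}. The $\alpha$-th derived set of $X$ is $X^{(\alpha)}$, and $\chi_B$ is the characteristic function of $B$. Countable spaces are normal and $0$-dimensional. ``Almost all'' means all but finitely many. For the cardinals $\mathfrak p$, $\mathfrak t$, $\bb$ and $\dd$, see \cite{blass}.

Filters are proper and contain the cofinite sets. Ideals contain the finite sets and may be improper. Both are viewed as subspaces of the Cantor set. A filter is a \emph{$P$-filter} if any countably many of its members almost contain a single member, and \emph{$P$-ideals} are defined dually. By Talagrand's theorem \cite{talagrand}, a filter $\F$ is meager if and only if there is a partition of $\omega$ into finite intervals such that each member of $\F$ meets almost all of them. Equivalently, $\F$ is non-meager if and only if for every point-finite sequence of finite sets, some member of $\F$ misses infinitely many of its terms. A filter generated by fewer than $\bb$ sets is meager (\cite[Section 9]{blass}).

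\section{Function spaces that are CDH}

This section gives a sufficient condition for $C_p(X)$ to be CDH. Fix a countable space $X$ and a point $p\in X$, and put $L=\{f\in C_p(X):f(p)=0\}$. The map $f\mapsto\pair{f(p),f-f(p)}$ identifies $C_p(X)$ with $\R\times L$. We start by putting countable sets in general position, as in the classical proofs for Euclidean spaces.

\begin{lemma}\label{position}
For every countable $D\subset\R\times L$ there is an autohomeomorphism $h$ of $\R\times L$ such that distinct points of $h[D]$ have distinct first coordinates.
\end{lemma}
\begin{proof}
Write $X=\{x_i:i<\omega\}$. For $a\in(0,1)$, the formula
$$
h_a(t,f)=\Big\langle t+\sum_{i<\omega}a^{i+1}\arctan f(x_i),\ f\Big\rangle
$$
defines an autohomeomorphism. Given two distinct points, the difference between the first coordinates of their images is a non-zero power series in $a$ with bounded coefficients. It has only countably many zeros in $(0,1)$. So $h_a$ works for all but countably many $a$.
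\end{proof}

Our homeomorphisms will have the form $\pair{t,f}\mapsto\pair{\gamma(t),f+\Phi(t)}$, where $\Phi$ is a curve in $L$ obtained by back-and-forth. Each step adds to the curve a correction that is small outside a clopen set. In the proofs that non-meager $P$-filters are CDH (\cite{medini-milovich}, \cite{hg-hrusak}), all corrections are confined to a set in the dual ideal. Condition (1) below plays that role away from $p$. At $p$ we let the corrections accumulate, and we recover continuity by erasing the earlier ones on suitable clopen sets $H_k$.

\begin{thm}\label{criterion}
Let $X_0\subset X_1\subset\cdots$ be finite sets that cover $X$, with $p\in X_0$. For each $m<\omega$, let $\HH_m$ be a finite family of clopen subsets of $X$. Suppose that for every sequence $\pair{O_m:m<\omega}$ of clopen sets with $O_m\cap X_m=\emptyset$, there are $m_0<m_1<\cdots$ and $H_k\in\HH_{m_k}$ such that:
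\begin{itemize}
\item[(1)] $\pair{H_k\cup O_{m_k}:k<\omega}$ is locally finite at every point of $X\setminus\{p\}$;
\item[(2)] for every infinite $S\subset\omega$, the set
$$
W(S)=\Big(X\setminus\bigcup_{j<\omega}O_{m_j}\Big)\cup\bigcup_{k\in S}\Big(H_k\setminus\bigcup_{j\geq k}O_{m_j}\Big)
$$
contains $p$ in its interior.
\end{itemize}
Then $C_p(X)$ is CDH.
\end{thm}
\begin{proof}
Let $D$ and $E$ be countable dense subsets of $\R\times L$, each enumerated in type $\omega$. By Lemma \ref{position}, we may assume that the first projection is one-to-one on $D$ and on $E$. Call a partial map from $D$ to $E$ \emph{increasing} if it preserves the strict order of first coordinates.

The numbers $m_k$ and the sets $H_k$ will be known only at the end, so we run the back-and-forth for all their possible values. A \emph{history} is a finite sequence $\pair{\pair{m_j,H_j}:j<k}$ with $m_0<\cdots<m_{k-1}$ and $H_j\in\HH_{m_j}$. By recursion on length, we assign to each history $\sigma$ a finite increasing map $q_\sigma$ from $D$ to $E$ and a continuous $\Phi_\sigma:\R\to L$ with the following property.
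\begin{quote}
$(\ast)$ If $q_\sigma(t,f)=\pair{u,g}$, then $\Phi_\sigma(t)=g-f$.
\end{quote}

For the empty history take $q_\sigma=\emptyset$ and $\Phi_\sigma=0$. Suppose that $\sigma$ has length $k$ and that $\tau$ is obtained by appending $\pair{m,H}$ to $\sigma$. Let $T$ be the set of first coordinates of the points in the domain of $q_\sigma$.

We first choose a non-empty open interval $P$ whose closure misses $T$. If $k$ is even, let $\pair{t,f}$ be the first point of $D$ outside the domain of $q_\sigma$, and take $P$ to contain $t$. If $k$ is odd, let $\pair{u,g}$ be the first point of $E$ outside the range of $q_\sigma$. In this case take $P$ so that sending any point with first coordinate in $P$ to $\pair{u,g}$ keeps $q_\sigma$ increasing.

Let $\alpha_\tau:\R\to[0,1]$ be continuous, equal to $0$ on $T$ and equal to $1$ on $P$. Define a continuous $\Psi:\R\to L$ by
$$
\Psi(r)=\big(1-\alpha_\tau(r)\chi_H\big)\,\Phi_\sigma(r).
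$$
Now choose the missing point, which is $\pair{u,g}\in E$ if $k$ is even and $\pair{t,f}\in D$ if $k$ is odd. We require that $t\in P$, that the extension $q_\tau$ of $q_\sigma$ by $\pair{t,f}\mapsto\pair{u,g}$ be increasing, and that the function
$$
v_\tau=g-f-\Psi(t)
$$
satisfy $|v_\tau|<2^{-m}$ on $X_m$. In both cases these requirements hold on a non-empty open subset of $\R\times L$, so the choice is possible.

Let $\beta_\tau:\R\to[0,1]$ be continuous, equal to $1$ at $t$ and equal to $0$ outside $P$. Put $\Phi_\tau(r)=\Psi(r)+\beta_\tau(r)v_\tau$. Then $\Phi_\tau$ agrees with $\Phi_\sigma$ on $T$ and $\Phi_\tau(t)=g-f$. So $(\ast)$ holds for $\tau$, and the recursion is complete.

Fix $m<\omega$. Only finitely many histories $\tau$ end with a pair of the form $\pair{m,H}$. Hence there is a clopen set $O_m$ disjoint from $X_m$ such that $|v_\tau|<2^{-m}$ on $X\setminus O_m$ for all these $\tau$. Apply the hypothesis to $\pair{O_m:m<\omega}$ to get $m_k$ and $H_k$ for $k<\omega$.

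Let $\sigma_k=\pair{\pair{m_j,H_j}:j<k}$ and $\Phi_k=\Phi_{\sigma_k}$. Write $\alpha_k$, $\beta_k$, $v_k$ for the objects attached to $\sigma_{k+1}$. For all $t\in\R$ and $k<\omega$ we have
$$
\Phi_{k+1}(t)=\big(1-\alpha_k(t)\chi_{H_k}\big)\,\Phi_k(t)+\beta_k(t)v_k.\leqno(\star)
$$
Moreover, $|v_k|<2^{-k}$ outside $O_{m_k}$, and $\beta_k(t)=0$ unless $\alpha_k(t)=1$.

Let $x\neq p$. By (1), $x$ has an open neighborhood $U$ that misses $H_k\cup O_{m_k}$ for almost all $k$. For these $k$ and all $t$, we have $|\Phi_{k+1}(t)-\Phi_k(t)|<2^{-k}$ on $U$. Also, $\Phi_k(t)(p)=0$ for all $k$ and $t$. It follows that the limit $\Phi(t)=\lim_k\Phi_k(t)$ exists in ${}^{X}\R$, that $\Phi:\R\to{}^{X}\R$ is continuous, and that each $\Phi(t)$ vanishes at $p$ and is continuous at every other point.

\vskip6pt
\noindent Claim: $\Phi(t)$ is continuous at $p$ for every $t\in\R$.
\vskip6pt

Let $S=\{k:\alpha_k(t)=1\}$. If $S$ is finite, take $l$ above all its elements. Then $\beta_k(t)=0$ for $k\geq l$, so $(\star)$ gives $|\Phi(t)|\leq|\Phi_l(t)|$. Since $\Phi_l(t)\in L$, the claim holds in this case.

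Suppose that $S$ is infinite. Fix $l<\omega$ and $x\in W(S\setminus l)$. If $x$ belongs to no $O_{m_j}$, then $(\star)$ gives
$$
|\Phi(t)(x)|\leq|\Phi_l(t)(x)|+\sum_{j\geq l}2^{-j}.
$$
Otherwise there is $k\in S$ with $k\geq l$ such that $x\in H_k$ and $x\notin O_{m_j}$ for all $j\geq k$. For this $k$ the first term on the right of $(\star)$ vanishes at $x$, so $|\Phi(t)(x)|\leq\sum_{j\geq k}2^{-j}$. In either case $|\Phi(t)(x)|\leq|\Phi_l(t)(x)|+2^{1-l}$. By (2) and the continuity of $\Phi_l(t)$, we get $|\Phi(t)|<2^{2-l}$ on a neighborhood of $p$. As $l$ was arbitrary, the claim follows.

Thus $\Phi$ is a continuous map into $L$. The union $q$ of the maps $q_{\sigma_k}$ is an increasing bijection from $D$ onto $E$. It induces an order isomorphism between two dense subsets of $\R$, which extends to a homeomorphism $\gamma:\R\to\R$. Define
$$
h(t,f)=\pair{\gamma(t),f+\Phi(t)}.
$$
This is an autohomeomorphism of $\R\times L$, with inverse $\pair{u,g}\mapsto\pair{\gamma^{-1}(u),g-\Phi(\gamma^{-1}(u))}$. By $(\ast)$ it extends $q$, so $h[D]=E$.
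\end{proof}

\section{The counterexample}

We will work under the following hypothesis.
\begin{quote}
(H) Some non-meager $P$-filter is the union of an increasing transfinite sequence of meager filters.
\end{quote}
The classical constructions of non-meager $P$-filters (see \cite{jmps} and \cite[Section 4.4]{bj}) already give (H). We include the verification. It uses the theorem from \cite{jmps} that a non-meager $P$-filter exists if $\cof([\dd]^\omega)=\dd$, where the cofinality refers to inclusion.

\begin{propo}\label{hypothesis}
Each of $\mathfrak t=\bb$, $\bb<\dd$ and $\cof([\dd]^\omega)=\dd$ implies (H). In particular, (H) holds if $\bb<\aleph_\omega$ or if there is no inner model with a measurable cardinal.
\end{propo}
\begin{proof}
It suffices to find a non-meager $P$-filter with generators $\{A_\xi:\xi<\bb\}$, because each proper initial segment of this list generates a meager filter. Fix an unbounded sequence $\pair{f_\xi:\xi<\bb}$ of increasing functions in ${}^\omega\omega$ that increases under eventual domination. Recall that $\bb$ is regular and uncountable.

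If $\mathfrak t=\bb$, choose an almost decreasing sequence of infinite sets $A_\xi$ such that the $n$-th element of $A_\xi$ is at least $f_\xi(n)$ for all $n$. If $\bb<\dd$, take an increasing $g$ that no $f_\xi$ eventually dominates, and let $A_\xi=\{n:f_\xi(n)<g(n)\}$. These sets are again infinite and almost decreasing. So in both cases we obtain a $P$-filter.

Suppose that $a_0<a_1<\cdots$ and each $A_\xi$ meets almost all intervals $[a_i,a_{i+1})$. In the first case $f_\xi(n)\leq a_{2n}$ for almost all $n$. In the second case $f_\xi(n)\leq g(a_{i+2})$ for all $n\in[a_i,a_{i+1})$ and almost all $i$. Both conclusions contradict unboundedness, so the filter is non-meager.

In the remaining case $\bb=\dd=\cof([\dd]^\omega)$. Let $\mathcal G$ be a non-meager $P$-filter. There is a family of $\dd$ interval partitions such that for any interval partition $\Pi$, some member of the family has almost all of its intervals containing an interval of $\Pi$ (\cite[Section 2]{blass}). For each member of this family, choose a set in $\mathcal G$ that misses infinitely many of its intervals. Let $\mathcal A_0$ consist of the chosen sets. No meager filter contains $\mathcal A_0$.

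Since $\cof([\dd]^\omega)=\dd$, we can extend $\mathcal A_0$ to an increasing sequence $\pair{\mathcal A_\alpha:\alpha<\omega_1}$ of subsets of $\mathcal G$ of size at most $\dd$, such that each countable subset of $\mathcal A_\alpha$ has a pseudointersection in $\mathcal A_{\alpha+1}$. The union of this sequence generates the required filter.

For the last assertion we may assume that $\bb=\dd$, so $\dd$ is regular. The equality $\cof([\kappa]^\omega)=\kappa$ holds for all uncountable $\kappa<\aleph_\omega$. If there is no inner model with a measurable cardinal, it holds for all uncountable regular $\kappa$ by the Dodd--Jensen covering lemma \cite{dodd-jensen}.
\end{proof}

For the rest of this section, fix a non-meager $P$-filter $\F=\bigcup\{\F_\xi:\xi<\kappa\}$, where the filters $\F_\xi$ are meager and increase with $\xi$.

Let $Y$ be the set of non-empty finite $s\subset\omega$ with $|s|\leq\min s+1$, a version of the Schreier family. Call $s$ \emph{terminal} if $|s|=\min s+1$. We give $Y$ the usual tree topology determined by $\F$, which for the cofinite filter goes back to Arhangel'ski\u\i{} and Franklin \cite{af}. Namely, $U\subset Y$ is open if
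$$
\{n>\max s:s\cup\{n\}\in U\}\in\F
$$
for every non-terminal $s\in U$. Points are closed, and each set $B_n=\{s\in Y:\min s=n\}$ is clopen. The sets $Y_m=\{s\in Y:\max s<m\}$ are finite and cover $Y$.

Let $A\in\F$ and $\varphi\in{}^\omega\omega$. An \emph{$\pair{A,\varphi}$-step} is the passage from a non-terminal $u\in Y$ to $u\cup\{n\}$, where $n\in A$, $n>\max u$ and $n\geq\varphi(\max u)$. Let $N(s,A,\varphi)$ be the smallest set that contains $s$ and is closed under these steps. This set is open. It is also closed, because of the following observation.
\begin{quote}
$(\dagger)$ If $u\in Y$, $n>\max u$ and $u\cup\{n\}\in N(s,A,\varphi)$, then either $u\cup\{n\}=s$ or $u\in N(s,A,\varphi)$.
\end{quote}

\begin{lemma}\label{steps}
(a) The sets $N(s,A,\varphi)$ form a base of $Y$.

\noindent(b) Suppose that $U_m\subset Y$ is open and contains $Y_m$, for each $m<\omega$. Then there are an infinite $M\subset\omega$, $A\in\F$ and $\varphi\in{}^\omega\omega$ such that $N(s,A,\varphi)\subset U_m$ whenever $m\in M$ and $s\in Y_m$.
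\end{lemma}
\begin{proof}
(a) Let $U$ be open. Since $\F$ is a $P$-filter, there is $A\in\F$ such that for each non-terminal $u\in U$ we have $u\cup\{n\}\in U$ for almost all $n\in A$. Only finitely many $u$ have a given maximum. So $U$ is closed under $\pair{A,\varphi}$-steps for a sufficiently large $\varphi$.

(b) Choose $A'\in\F$ such that for every $m$ and every non-terminal $u\in U_m$ the set
$$
K(m,u)=\{n\in A':n>\max u\text{ and }u\cup\{n\}\notin U_m\}
$$
is finite. For each $j$, take $\varphi(j)$ above all elements of the finitely many sets $K(m,u)$ with $m\leq\max u=j$.

Let $K_m$ be the union of the sets $K(m,u)$ over all non-terminal $u\in Y_m$. Then $K_m$ is finite, and it has no element below $m$ because $Y_m\subset U_m$. Since $\F$ is non-meager, there are $A\subset A'$ in $\F$ and an infinite $M$ such that $A\cap K_m=\emptyset$ for all $m\in M$.

Let $m\in M$ and $u\in U_m$. An $\pair{A,\varphi}$-step from $u$ stays in $U_m$: this follows from the choice of $A$ if $\max u<m$, and from the choice of $\varphi$ otherwise. As $Y_m\subset U_m$, this proves (b).
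\end{proof}

We now add one point to $Y$. Call a triple $\pair{A,J,\varphi}$, where $J\subset\omega$ and $\varphi\in{}^\omega\omega$, \emph{admissible at level $\xi$} if
\begin{itemize}
\item[(i)] $A\in\F_\xi$,
\item[(ii)] $J$ has infinite intersection with every member of $\F_\xi$, and
\item[(iii)] $\omega\setminus J\in\F$.
\end{itemize}
For such a triple, define
$$
Z(A,J,\varphi)=\bigcup\{N(s,A,\varphi):s\in Y,\ \max s\in J\}.
$$
This set is open in $Y$. If $u$ is a non-terminal point outside it, then by $(\dagger)$ the point $u\cup\{n\}$ is also outside it for every $n\notin J$ with $n>\max u$. So by (iii) it is closed in $Y$.

Let $X=Y\cup\{p\}$, where $p\notin Y$ and $Y$ is an open subspace. The basic neighborhoods of $p$ are the sets
$$
\{p\}\cup\Big(Z_1\cap\cdots\cap Z_l\cap\bigcup_{n\geq n_0}B_n\Big),
$$
where $l,n_0<\omega$ and each $Z_i$ is $Z(A_i,J_i,\varphi_i)$ for some admissible triple. These sets are clopen in $X$ and their intersection is $\{p\}$. By Lemma \ref{steps}(a), $X$ is a countable $0$-dimensional Hausdorff space. The linear order of the levels is used in the next lemma.

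\begin{lemma}\label{meets}
The basic neighborhood displayed above contains a point $s\in B_n$ with $|s|=l+1$, for every $n\geq\max\{l,n_0\}$.
\end{lemma}
\begin{proof}
Number the triples so that their levels satisfy $\xi_1\leq\cdots\leq\xi_l$. Then $A_r\in\F_{\xi_i}$ for $r<i$, so $J_i\cap\bigcap_{r<i}A_r$ is infinite by (ii). Let $j_0=n$. For $1\leq i\leq l$, recursively choose $j_i$ in this infinite set with $j_i>j_{i-1}$ and $j_i\geq\varphi_r(j_{i-1})$ for all $1\leq r\leq l$.

Let $s=\{j_0,\ldots,j_l\}$. Since $l\leq n$, we have $s\in B_n$. For each $i\geq1$, the point $s$ is obtained from $\{j_0,\ldots,j_i\}$ by $\pair{A_i,\varphi_i}$-steps, and $j_i\in J_i$. Therefore $s\in Z_i$.
\end{proof}

\begin{thm}\label{example}
The space $X$ is scattered and $X^{(\omega)}=\{p\}$. The space $C_p(X)$ is CDH and is not hereditarily Baire.
\end{thm}
\begin{proof}
Induction on $k$ shows that $X^{(k)}\cap B_n=\{s\in B_n:|s|\leq n+1-k\}$. Hence $X^{(\omega)}$ misses $Y$. By Lemma \ref{meets}, every neighborhood of $p$ meets each of the closed sets $X^{(k)}$. Thus $X^{(\omega)}=\{p\}$.

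For $S\subset\omega$, let $f_S$ be the characteristic function of $\bigcup\{B_n:n\in S\}$. These functions form a Cantor set in ${}^{X}\R$. If $S$ is finite, then $f_S$ is continuous. If $S$ is infinite, then $f_S$ is discontinuous at $p$ by Lemma \ref{meets}. So $\{f_S:S\text{ is finite}\}$ is a countable crowded closed subset of $C_p(X)$, and $C_p(X)$ is not hereditarily Baire.

It remains to verify the hypothesis of Theorem \ref{criterion}. For a finite $I\subset\omega$, let
$$
H(I)=\{s\in Y:s\cap I\neq\emptyset\}.
$$
This set is clopen in $Y$ and meets only finitely many $B_n$, so it is clopen in $X$. Put $X_m=Y_m\cup\{p\}$ and $\HH_m=\{H(I):I\subset m\}$.

Let clopen sets $O_m$ with $O_m\cap X_m=\emptyset$ be given. Apply Lemma \ref{steps}(b) to the sets $U_m=Y\setminus O_m$ to obtain $M$, $A$ and $\varphi$. Choose $\xi$ with $A\in\F_\xi$. Since $\F_\xi$ is meager, there is an interval partition such that each member of $\F_\xi$ meets almost all of its intervals. Since $\F$ is non-meager, some member of $\F$ misses infinitely many of these intervals. From the missed intervals choose $I_0,I_1,\ldots$, together with numbers $m_k\in M$, so that
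$$
\max I_k<m_k\leq\min I_{k+1}
$$
for all $k$. Let $H_k=H(I_k)\in\HH_{m_k}$ and $J=\bigcup\{I_k:k<\omega\}$. Note that $\omega\setminus J\in\F$.

To prove (1), let $s\in Y$. Its neighborhood $N(s,A\setminus J,\varphi)$ misses $O_{m_k}$ when $m_k>\max s$, and it misses $H_k$ when $\min I_k>\max s$.

To prove (2), let $S\subset\omega$ be infinite and put $J_S=\bigcup\{I_k:k\in S\}$. Each member of $\F_\xi$ meets almost all $I_k$, so $\pair{A,J_S,\varphi}$ is admissible at level $\xi$. Let $x\in Z(A,J_S,\varphi)$. Then $x\in N(s,A,\varphi)$ for some $s\in Y$ and $k\in S$ with $\max s\in I_k$. Since $s\subset x$, we have $x\in H_k$. For every $j\geq k$ we have $s\in Y_{m_j}$, and therefore $x\notin O_{m_j}$. Hence $x\in W(S)$. As $p$ belongs to no $O_m$, the set $W(S)$ contains the neighborhood $\{p\}\cup Z(A,J_S,\varphi)$ of $p$.
\end{proof}

Together with Proposition \ref{hypothesis}, this answers the question from \cite[Section 5]{dkm}.

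\begin{coro}\label{answer}
Assume (H). For instance, assume MA, or that $\bb<\aleph_\omega$, or that there is no inner model with a measurable cardinal. Then there is a countable space $X$ such that $C_p(X)$ is CDH and is not hereditarily Baire.
\end{coro}

\section{Non-meager $P$-filters are necessary}

From now on $X$ is again an arbitrary space. For a countably infinite $A\subset X$, let $\I_A$ consist of the sets $C\subset A$ for which there is a continuous $u:X\to[0,\infty)$ such that $\{x\in C:u(x)\leq n\}$ is finite for every $n$. This is an ideal on $A$. If $X$ is countably infinite, then $\I_X$ is the ideal of closed discrete sets, by Tietze's theorem.

If a CDH space contains a Cantor set, then each of its countable dense subsets has a subset whose closure is a Cantor set. We apply this fact to a specially chosen dense set, which is the method of Hern\'andez-Guti\'errez in \cite[Theorem 2.3]{hg-arrow}. Our dense set is a union of convergent sequences, like those used in \cite[Section 3]{dkm}.

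\begin{thm}\label{ideal}
If $C_p(X)$ is CDH and $A\subset X$ is countably infinite, then $\I_A$ is a non-meager $P$-ideal.
\end{thm}
\begin{proof}
Let $\{K_n:n<\omega\}$ be a partition of $A$ into finite sets. For each $m$, the functions that exceed $m$ on $K_n$ for some $n\geq m$ form a dense open subset of $C_p(X)$. By \cite[Corollary 3.4]{dkm}, $C_p(X)$ is Baire, so some $f$ lies in all these sets. Then $|f|$ witnesses that a union of infinitely many $K_n$ belongs to $\I_A$. By Talagrand's theorem, $\I_A$ is non-meager.

Now let $C_0\subset C_1\subset\cdots$ be members of $\I_A$, with witnesses $u_0,u_1,\ldots$. Let $\{d_m:m<\omega\}$ be dense in $C_p(X)$ and define
$$
e_{m,n}=\max\big\{d_m,\ \min\{m,u_m-n\}\big\}
$$
for $m,n<\omega$. For fixed $m$, these functions converge to $d_m$. So $E=\{e_{m,n}:m,n<\omega\}$ is dense. Also, $e_{m,n}\geq m$ at almost all points of $C_m$.

The constant functions form a line, so some countable dense subset of $C_p(X)$ contains a dense subset of a Cantor set. Mapping it onto $E$ by an autohomeomorphism, we get a Cantor set $K\subset C_p(X)$ in which $E\cap K$ is dense. Each set $\{e_{m,n}:n<\omega\}\cup\{d_m\}$ is countable and compact, so its trace on $K$ is nowhere dense in $K$. Consequently,
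$$
E_k=K\cap\{e_{m,n}:m\geq k,\ n<\omega\}
$$
is dense in $K$ for every $k$.

Enumerate $A=\{a_i:i<\omega\}$ without repetitions. Choose $g_k\in E_k$ and increasing integers $n_k$, in the order $g_0,n_0,g_1,n_1,\ldots$, so that
\begin{itemize}
\item[(a)] $g_k(a_i)\geq k$ whenever $a_i\in C_k$ and $i\geq n_k$;
\item[(b)] $|g_{k+2}(a_i)-g_k(a_i)|<2^{-k}$ whenever $i<n_{k+1}$.
\end{itemize}
By compactness, $\pair{g_{2k}:k<\omega}$ and $\pair{g_{2k+1}:k<\omega}$ have cluster points $f_0$ and $f_1$ in $K$. The function $w=\max\{f_0,f_1,0\}$ is continuous. By (b), $w(a_i)\geq g_k(a_i)-2$ whenever $i<n_{k+1}$. So by (a), $w\geq k-2$ on the $k$-th term of the union
$$
C=\bigcup_{k<\omega}\{a_i\in C_k:n_k\leq i<n_{k+1}\}.
$$
These terms are finite, so $w$ witnesses that $C\in\I_A$. Every $C_m$ is almost contained in $C$, and hence $\I_A$ is a $P$-ideal.
\end{proof}

This determines the status of Tkachuk's question for countable spaces. It also shows that a ZFC version of Corollary \ref{answer} would solve the $P$-filter problem.

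\begin{coro}\label{tkachuk}
The following are equivalent.
\begin{itemize}
\item[(a)] There is a non-meager $P$-filter.
\item[(b)] $C_p(X)$ is CDH for some non-discrete countable space $X$.
\item[(c)] $C_p(X)$ is CDH for some space $X$ that has a non-closed countable subset.
\end{itemize}
\end{coro}
\begin{proof}
The theorem of \cite{hg-function} on $C_p(N_\F)$ shows that (a) implies (b), and clearly (b) implies (c). Assume (c), and let $A$ be countable and not closed. A continuous function is bounded near an accumulation point of $A$, so $A\notin\I_A$. By Theorem \ref{ideal}, the filter dual to $\I_A$ is a non-meager $P$-filter.
\end{proof}

\section{Other relations between the two properties}

The results of this last section are theorems of ZFC. Say that a sequence of sets \emph{approaches} a point $x$ if every neighborhood of $x$ meets almost all of its terms. We need an elementary description of hereditarily Baire function spaces. Its proof uses Hurewicz's theorem \cite{hurewicz}: a separable metrizable space is hereditarily Baire if and only if it has no countable crowded closed subset.

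\begin{lemma}\label{baire}
For a countable space $X$, the following are equivalent.
\begin{itemize}
\item[(a)] $C_p(X)$ is hereditarily Baire.
\item[(b)] No point-finite sequence of clopen sets approaches a point.
\item[(c)] Every point-finite sequence of clopen sets has a locally finite subsequence.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (b) fails for $\pair{B_n:n<\omega}$ and $x$. After dropping finitely many terms, each $B_n$ is non-empty and misses $x$. The functions $\sum_{n\in S}\chi_{B_n}$, for $S\subset\omega$, form a compact subset of ${}^{X}\R$. Such a function is continuous exactly when $S$ is finite. This gives a countable crowded closed subset of $C_p(X)$, so (a) fails.

Assume (b), and let a point-finite sequence of clopen sets be given. For each point, every subsequence has a further subsequence whose terms all miss one neighborhood of that point. Diagonalizing over the points of $X$ proves (c).

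Finally, assume (c) and let $Q=\{q_i:i<\omega\}\subset C_p(X)$ be crowded. We show that $Q$ is not closed. Write $X$ as an increasing union of finite sets $X_m$. For $i\leq m$, choose $q_{i,m}\in Q\setminus\{q_i\}$ with $|q_{i,m}-q_i|<2^{-m}$ on $X_m$. There is a clopen set $O_m$ disjoint from $X_m$ outside which these $m+1$ inequalities hold. By (c), $\pair{O_m:m\in M}$ is locally finite for some infinite $M$.

Start with $r_0=q_0$ and $G_0=C_p(X)$. Suppose that $r_k=q_i$ lies in the open set $G_k$. Choose $m_k\in M$, above $i$ and all earlier $m_j$, so large that $r_{k+1}=q_{i,m_k}$ belongs to $G_k\setminus\{q_k\}$. Then choose an open neighborhood $G_{k+1}$ of $r_{k+1}$ whose closure lies in $G_k\setminus\{q_k\}$.

Since $|r_{k+1}-r_k|<2^{-k}$ outside $O_{m_k}$, the functions $r_k$ converge locally uniformly. Their limit is continuous and lies in the closure of $Q$. It also lies in the closure of every $G_k$, so it is not in $Q$.
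\end{proof}

The converse of the implication refuted in Section 3 now follows from our criterion.

\begin{coro}\label{converse}
If $X$ is countable and $C_p(X)$ is hereditarily Baire, then $C_p(X)$ is CDH.
\end{coro}
\begin{proof}
Use Theorem \ref{criterion} with any $p$ and $X_m$, and with $\HH_m=\{\emptyset\}$. The given sets $O_m$ form a point-finite sequence, so Lemma \ref{baire} provides a locally finite subsequence $\pair{O_{m_k}:k<\omega}$. This gives (1). The union of this subsequence is closed and misses $p$, which gives (2).
\end{proof}

Our final result extends the equivalence known for the spaces $N_\F$. It shows that no counterexample has smaller height than the one in Theorem \ref{example}.

\begin{thm}\label{height}
Let $X$ be a countably infinite space with $X^{(\omega)}=\emptyset$. The following are equivalent.
\begin{itemize}
\item[(a)] $C_p(X)$ is hereditarily Baire.
\item[(b)] $C_p(X)$ is CDH.
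\item[(c)] The closed discrete subsets of $X$ form a non-meager $P$-ideal.
\end{itemize}
\end{thm}
\begin{proof}
By Corollary \ref{converse} and Theorem \ref{ideal}, it remains to prove that (c) implies (a). Suppose that (c) holds and (a) fails. By Lemma \ref{baire}, some point-finite sequence $\pair{B_n:n<\omega}$ of clopen sets approaches a point $x$. There is $k<\omega$ with $x\notin X^{(k)}$. After intersecting with a clopen neighborhood of $x$, we may assume that every $B_n$ misses $X^{(k)}$. Choose the sequence and $k$ so that $k$ is least with this last property. Then $k\geq1$, and we may assume that no $B_n$ contains $x$.

Each set $C_n=B_n\cap X^{(k-1)}$ is closed and discrete. Since the ideal in (c) is a $P$-ideal, there is a closed discrete $C$ such that every $C_n\setminus C$ is finite. These finite sets form a point-finite sequence. As the ideal is non-meager, there is an infinite $S$ such that $\bigcup\{C_n\setminus C:n\in S\}$ is closed and discrete.

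It follows that $\bigcup\{C_n:n\in S\}$ is closed, so it misses some clopen neighborhood $V$ of $x$. The sequence $\pair{B_n\cap V:n\in S}$ is point-finite, approaches $x$ and consists of clopen sets that miss $X^{(k-1)}$. This contradicts the minimality of $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} A. V. Arhangel'ski\u\i{} and S. P. Franklin, \emph{Ordinal invariants for topological spaces}, Michigan Math. J. 15 (1968), 313--320.

\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{dkm} T. Dobrowolski, M. Krupski and W. Marciszewski, \emph{A countable dense homogeneous topological vector space is a Baire space}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2002.07423.

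\bibitem{dodd-jensen} A. Dodd and R. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic 22 (1982), 1--30.

\bibitem{hg-arrow} R. Hern\'andez-Guti\'errez, \emph{Countable dense homogeneity and the double arrow space}, Topology Appl. 160 (2013); arXiv:1809.06816.

\bibitem{hg-function} R. Hern\'andez-Guti\'errez, \emph{Countable dense homogeneity of function spaces}, Topology Proc. 56 (2020); arXiv:1904.04906.

\bibitem{hg-hrusak} R. Hern\'andez-Guti\'errez and M. Hru\v s\'ak, \emph{Non-meager $P$-filters are countable dense homogeneous}, Colloq. Math. 130 (2013), 281--289.

\bibitem{hvm} M. Hru\v s\'ak and J. van Mill, \emph{Open problems on countable dense homogeneity}, Topology Appl. 241 (2018), 185--196.

\bibitem{hza} M. Hru\v s\'ak and B. Zamora Avil\'es, \emph{Countable dense homogeneity of definable spaces}, Proc. Amer. Math. Soc. 133 (2005), 3429--3435.

\bibitem{hurewicz} W. Hurewicz, \emph{Relativ perfekte Teile von Punktmengen und Mengen (A)}, Fund. Math. 12 (1928), 78--109.

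\bibitem{jmps} W. Just, A. R. D. Mathias, K. Prikry and P. Simon, \emph{On the existence of large $p$-ideals}, J. Symbolic Logic 55 (1990), 457--465.

\bibitem{kmz} K. Kunen, A. Medini and L. Zdomskyy, \emph{Seven characterizations of non-meager $P$-filters}, Fund. Math. 231 (2015), 189--208.

\bibitem{marc} W. Marciszewski, \emph{$P$-filters and hereditary Baire function spaces}, Topology Appl. 89 (1998), 241--247.

\bibitem{medini-milovich} A. Medini and D. Milovich, \emph{The topology of ultrafilters as subspaces of $2^\omega$}, Topology Appl. 159 (2012), 1318--1333.

\bibitem{talagrand} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980), 13--43.

\end{thebibliography}

\end{document}
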